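\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\len}{\mathcal{L}}
\newcommand{\W}{W^{1,1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of convergence for the Sobolev length flow]{A short proof of convergence for the homogeneous Sobolev gradient flow of length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schrader, Wheeler and Wheeler proved that the gradient flow of length in a scale-homogeneous $H^1$ metric contracts every closed planar $\W$ curve to a point, and bounded the time this takes. We give a short proof. The flow moves a curve towards a weighted average of itself. The averaging map is globally Lipschitz on $\W$, and Bessel's inequality shows that it shortens every curve by a fixed factor. The theorem follows from these two facts by means of an integrating factor and a change of time, and the resulting bound on the extinction time is optimal. We also show, without further Lipschitz estimates, that $C^2$ immersions and their convexity are preserved.
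\end{abstract}

\maketitle

\section{Introduction}

Let $\Sc=\R/\Z$, and write $\W=\W(\Sc,\R^2)$ for the space of absolutely continuous closed curves in the plane. The length of $\gamma\in\W$ and, when this is positive, its normalised arc length are
\[
\len(\gamma):=\int_0^1|\gamma'(u)|\,du,\qquad
\rho_\gamma(u):=\frac1{\len(\gamma)}\int_0^u|\gamma'(v)|\,dv .
\]
Steepest descent for $\len$ in the $L^2(ds)$ metric is the curve shortening flow \cite{GH}. That metric induces a vanishing distance \cite{MM}, which led Schrader, Wheeler and Wheeler to study the descent of $\len$ in the $H^1(ds)$ metric \cite{SWW23}, and then \cite{SWW26} in the homogeneous metrics
\[
\len(\gamma)^{-a}\int_\gamma \big(\ip{v,w}+\lambda^2\len(\gamma)^2\ip{v_s,w_s}\big)\,ds,
\qquad \lambda>0,\ a\in\R .
\]
The case $a=1$ goes back to Sundaramoorthi, Yezzi and Mennucci \cite{SYM}, as does the associated kernel
\begin{equation}\label{kernel}
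K(x):=\frac{\cosh\big((x-\frac12)/\lambda\big)}{2\lambda\sinh\big(1/(2\lambda)\big)},\qquad 0\le x\le1,
\end{equation}
which we extend periodically. In the notation of \cite{SWW26}, $K=-\mathcal G^\lambda$. We put
\begin{equation}\label{defA}
P_\gamma(u,v):=K\big(\rho_\gamma(u)-\rho_\gamma(v)\big)\rho_\gamma'(v),\qquad
A\gamma(u):=\int_0^1P_\gamma(u,v)\gamma(v)\,dv .
\end{equation}
In terms of the nonlinear map $A$, the flow of \cite{SWW26} takes the following form.

\begin{definition}
A \emph{positive-length solution} is a map $X\in C^1([0,T),\W)$ such that, at all times, $\len(X)>0$ and
\begin{equation}\label{GF}\tag{GF}
\partial_tX=\lambda^{-2}\len(X)^{a-2}\,(AX-X).
\end{equation}
\end{definition}

Our purpose is to give a short proof of the next theorem.

\begin{theorem}\label{main1}
Fix $\lambda>0$, $a\in\R$ and a non-constant $X_0\in\W$. Then \eqref{GF} has a positive-length solution $X\in C^1([0,T_a),\W)$ starting at $X_0$, and every positive-length solution starting at $X_0$ is a restriction of $X$. If $a\ge2$ then $T_a=\infty$, and if $a<2$ then
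\begin{equation}\label{extinction}
0<T_a\le\frac{1+4\pi^2\lambda^2}{4\pi^2(2-a)}\,\len(X_0)^{2-a},
\end{equation}
with equality for round circles. In both cases the limit of $X(t)$ as $t\uparrow T_a$ exists in $\W$, and is a constant $\mathsf x_\infty$ with $|\mathsf x_\infty|\le\norm{X_0}_{L^\infty}$.
\end{theorem}

This contains \cite[Theorem 1.1]{SWW26}, where the factor $\lambda^2+1/(4\pi^2)$ in \eqref{extinction} is replaced by the larger $2\lambda^2+1/4$.

The proof in \cite{SWW26}, the only one we know of, constructs local solutions away from the constant maps and extends them by a continuation argument. It controls the supremum norm with Danskin's theorem. Decay of length comes from the gradient structure, so it is first obtained for almost everywhere immersed curves, where $\len$ can be differentiated. One must then show that such curves stay immersed, that every curve has a constant speed reparametrisation, and that the flow commutes with non-invertible changes of parameter.

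None of these steps is needed here. We replace the gradient structure by an inequality for a single curve,
\begin{equation}\label{contraction}
\len(A\gamma)\le q\,\len(\gamma),\qquad q:=\frac1{1+4\pi^2\lambda^2}<1,
\end{equation}
valid for all $\gamma\in\W$. After a change of time and a rescaling, \eqref{GF} becomes $\dot Z=AZ$. Since $\len$ is a seminorm, \eqref{contraction} and the triangle inequality then bound the length from above and below at once. Moreover $A$ is Lipschitz on the whole of $\W$, so solutions are global from the outset.

The same formulation gives the preservation properties of \cite[Theorem 1.2]{SWW26}.

\begin{theorem}\label{main2}
If $X_0$ is a $C^2$ immersion, then $X\in C^1([0,T_a),C^2(\Sc,\R^2))$ and every $X(t)$ is an immersion. If in addition the image of $X_0$ is the boundary of a convex body, then for $0<t<T_a$ the curvature of $X(t)$ vanishes nowhere and its image is the boundary of a strictly convex body.
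\end{theorem}

The $C^2$ assertion of \cite[Theorem 1.2]{SWW26} is stated without the immersion hypothesis, but is proved under it \cite[Lemma 6.2]{SWW26}. An example at the end of this paper shows that the hypothesis cannot be dropped.

Several ingredients are borrowed, although no result on the flow is assumed. From \cite{SWW26} we take the use of the Picard--Lindel\"of theorem in $\W$, the formula \eqref{Aprime}, the change of time that removes $a$, and the sign argument behind convexity. An exponential rescaling defines the asymptotic profile in \cite{SWW23}. The description of Sobolev gradients by Fourier multipliers is due to Sundaramoorthi, Yezzi and Mennucci (see \cite[Section 1]{MYS}), and our proof of \eqref{contraction} is in the spirit of Hurwitz's proof of the isoperimetric inequality \cite{Hur}.

Section~\ref{sec:formulation} proves \eqref{contraction}, and Section~\ref{sec:circle} checks that circles give equality. Section~\ref{sec:existence} contains the Lipschitz estimate, and Section~\ref{sec:convergence} completes the proof of Theorem~\ref{main1}. Theorem~\ref{main2} is proved separately in Section~\ref{sec:convex}.

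\section{Formulation}\label{sec:formulation}

We give $\W$ the norm
\[
\norm\gamma:=\norm\gamma_{L^\infty}+\len(\gamma),
\]
which is equivalent to the usual one because $|\gamma(u)-\gamma(v)|\le\len(\gamma)$. For constant $\gamma$ we set $\rho_\gamma(u):=u$. Then for every $\gamma\in\W$ the definition \eqref{defA} makes sense, $\len(\gamma)\rho_\gamma'=|\gamma'|$, and $d\rho_\gamma:=\rho_\gamma'\,du$ is a probability measure. For continuous $f$, the chain rule applied to a primitive of $f$ gives
\begin{equation}\label{subst}
\int_0^1f(\rho_\gamma)\,d\rho_\gamma=\int_0^1f(x)\,dx .
\end{equation}

The kernel $K$ is positive, even and Lipschitz. Its restriction to $[0,1]$ satisfies $\lambda^2K''=K$, $K(0)=K(1)$ and $\lambda^2(K'(1)-K'(0))=1$. Two integrations by parts therefore give its Fourier series:
\begin{equation}\label{fourier}
K(x)=\sum_{n\in\Z}\kappa_ne^{2\pi inx},\qquad\kappa_n=\frac1{1+4\pi^2\lambda^2n^2}.
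\end{equation}
Note that $\kappa_0=1$, and $0<\kappa_n\le q$ for $n\ne0$. By \eqref{subst},
\begin{equation}\label{markov}
P_\gamma\ge0,\qquad\int_0^1P_\gamma(u,v)\,dv=1 .
\end{equation}
Thus $A\gamma(u)$ is an average of points of $\gamma$, and consequently
\begin{equation}\label{sup}
\norm{A\gamma}_{L^\infty}\le\norm\gamma_{L^\infty},\qquad
\norm{A\gamma-\gamma}_{L^\infty}\le\len(\gamma).
\end{equation}
On derivatives, $A$ acts through the transposed kernel.

\begin{lemma}\label{shortening}
For every $\gamma\in\W$ we have $A\gamma\in\W$,
\begin{equation}\label{Aprime}
(A\gamma)'(u)=\int_0^1P_\gamma(v,u)\gamma'(v)\,dv\quad\text{for a.e. }u,
\end{equation}
and $\len(A\gamma)\le q\,\len(\gamma)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_\gamma$. The functions $e_n:=e^{2\pi in\rho}$ are absolutely continuous on $\Sc$, and by \eqref{subst} they are orthonormal in $L^2(d\rho)$. Define vectors in $\mathbb C^2$ by
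\[
b_n:=\int_0^1\gamma\,\overline{e_n}\,d\rho,\qquad c_n:=\int_0^1\gamma'\,\overline{e_n}\,du .
\]
Both sequences are bounded, and integration by parts gives $c_n=2\pi in\,b_n$. In particular $c_0=0$ and $(b_ne_n)'=c_ne_n\rho'$. By \eqref{fourier}, $A\gamma=\sum\kappa_nb_ne_n$. Since $\sum\kappa_n<\infty$, this series converges absolutely in the $\W$ norm. Hence $A\gamma\in\W$ and
\[
(A\gamma)'=\rho'\sum_{n}\kappa_nc_ne_n ,
\]
which is \eqref{Aprime}, by \eqref{fourier} again and the evenness of $K$.

Let $T:=\gamma'/|\gamma'|$ where $\gamma'\ne0$, and $T:=0$ elsewhere. Then $c_n=\len(\gamma)\int_0^1T\,\overline{e_n}\,d\rho$ and $|T|\le1$, so Bessel's inequality gives $\sum|c_n|^2\le\len(\gamma)^2$. By the Cauchy--Schwarz inequality,
\[
\len(A\gamma)=\int_0^1\Big|\sum_{n\ne0}\kappa_nc_ne_n\Big|\,d\rho
\le\Big(\sum_{n\ne0}\kappa_n^2|c_n|^2\Big)^{1/2}\le q\,\len(\gamma).\qedhere
\]
\end{proof}

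\section{Evolution of a circle}\label{sec:circle}

If $\gamma(u)=r(\cos2\pi u,\sin2\pi u)$, then $\rho_\gamma(u)=u$ and \eqref{fourier} gives $A\gamma=q\gamma$. A family of such circles therefore solves \eqref{GF} exactly when its length satisfies $\ell'=-\lambda^{-2}(1-q)\ell^{a-1}$. For $a<2$ the length reaches zero at time
\[
\frac{\lambda^2\,\ell(0)^{2-a}}{(1-q)(2-a)}=\frac{1+4\pi^2\lambda^2}{4\pi^2(2-a)}\,\ell(0)^{2-a},
\]
which is the right-hand side of \eqref{extinction}.

\section{Global existence and uniqueness}\label{sec:existence}

The dependence of $P_\gamma$ on $\gamma$ degenerates like $1/\len(\gamma)$ near the constant maps. But the difference of two such kernels annihilates constants, so it only acts on quantities of size $\len(\gamma)$, and the two factors cancel.

\begin{lemma}\label{lipschitz}
Let $M:=\max K+\operatorname{Lip}K$. Then $\norm{A\gamma-A\beta}\le(1+4M)\norm{\gamma-\beta}$ for all $\gamma,\beta\in\W$.
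\end{lemma}

\begin{proof}
Put $\delta:=\norm{\rho_\gamma'-\rho_\beta'}_{L^1}$ and $Q:=P_\gamma-P_\beta$. The identity
\[
\len(\beta)(\rho_\gamma'-\rho_\beta')=\big(\len(\beta)-\len(\gamma)\big)\rho_\gamma'+|\gamma'|-|\beta'|
\]
shows that $\delta\,\len(\beta)\le2\len(\gamma-\beta)$. For $u,v\in[0,1]$ the arguments of $K$ in $P_\gamma(u,v)$ and $P_\beta(u,v)$ differ by $|\int_v^u(\rho_\gamma'-\rho_\beta')|\le\delta$. Hence
\[
|Q(u,v)|\le(\max K)\,|\rho_\gamma'(v)-\rho_\beta'(v)|+(\operatorname{Lip}K)\,\delta\,\rho_\beta'(v),
\]
and so $\int_0^1|Q(u,v)|\,dv\le M\delta$ for every $u$. By \eqref{markov} and \eqref{Aprime},
\begin{align*}
(A\gamma-A\beta)(u)&=\int_0^1P_\gamma(u,v)(\gamma-\beta)(v)\,dv+\int_0^1Q(u,v)\big(\beta(v)-\beta(0)\big)\,dv,\\
(A\gamma-A\beta)'(u)&=\int_0^1P_\gamma(v,u)(\gamma-\beta)'(v)\,dv+\int_0^1Q(v,u)\beta'(v)\,dv .
\end{align*}
Take the $L^\infty$ norm of the first line and the $L^1$ norm of the second, integrating first in $u$. By \eqref{markov} the terms with $P_\gamma$ contribute at most $\norm{\gamma-\beta}$ in total. Each term with $Q$ contributes at most $M\delta\,\len(\beta)\le2M\len(\gamma-\beta)$.
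\end{proof}

We use the global form of the Picard--Lindel\"of theorem \cite[Theorem 7.3]{Bre}: if $F$ is a Lipschitz map from a Banach space to itself, then $\dot Y=F(Y)$ has a unique $C^1$ solution on $[0,\infty)$ for each initial value. By Lemma~\ref{lipschitz} it provides $Y\in C^1([0,\infty),\W)$ with
\begin{equation}\label{model}
\dot Y=AY-Y,\qquad Y(0)=X_0 .
\end{equation}
By Gr\"onwall's inequality, any solution on a shorter interval is a restriction of $Y$. We call the time variable of this equation $\tau$, and reserve the dot for $\partial_\tau$.

\section{Convergence}\label{sec:convergence}

It remains to estimate $Y$ and to return to the original time variable.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\len_0:=\len(X_0)$ and $Z:=e^\tau Y$. Since $A(c\gamma)=cA\gamma$ for $c>0$, we have
\begin{equation}\label{Zeq}
\dot Z=AZ,\qquad Z(0)=X_0 .
\end{equation}
The triangle inequality and Lemma~\ref{shortening} give, for $\tau_1\le\tau_2$,
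\[
\big|\len(Z(\tau_2))-\len(Z(\tau_1))\big|\le\len\Big(\int_{\tau_1}^{\tau_2}AZ\,d\tau\Big)\le q\int_{\tau_1}^{\tau_2}\len(Z)\,d\tau .
\]
So $\ell:=\len(Z)$ is locally Lipschitz with $|\dot\ell|\le q\ell$ almost everywhere, whence $\len_0e^{-q\tau}\le\ell\le\len_0e^{q\tau}$. By \eqref{sup}, the same argument applies with $\norm\cdot_{L^\infty}$ in place of $\len$ and $1$ in place of $q$. In terms of $Y$,
\begin{equation}\label{bounds}
\len_0e^{-(1+q)\tau}\le\len(Y(\tau))\le\len_0e^{-(1-q)\tau},\qquad
\norm{Y(\tau)}_{L^\infty}\le\norm{X_0}_{L^\infty}.
\end{equation}
By \eqref{sup} and Lemma~\ref{shortening}, $\norm{\dot Y}=\norm{AY-Y}\le3\len(Y)$, which is integrable on $[0,\infty)$. Hence $Y$ converges in $\W$ as $\tau\to\infty$. By \eqref{bounds} the limit is a constant $\mathsf x_\infty$ with $|\mathsf x_\infty|\le\norm{X_0}_{L^\infty}$.

Since $\len(Y)$ is continuous and positive,
\[
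\theta(\tau):=\lambda^2\int_0^\tau\len(Y(\xi))^{2-a}\,d\xi
\]
is a $C^1$ diffeomorphism from $[0,\infty)$ onto an interval $[0,T_a)$. By the chain rule $X:=Y\circ\theta^{-1}$ is a positive-length solution of \eqref{GF}, and $X(t)\to\mathsf x_\infty$ as $t\uparrow T_a$. If $a\ge2$ then $\dot\theta\ge\lambda^2\len_0^{2-a}$, so $T_a=\infty$. If $a<2$ then
\[
T_a\le\lambda^2\len_0^{2-a}\int_0^\infty e^{-(1-q)(2-a)\tau}\,d\tau=\frac{\lambda^2\len_0^{2-a}}{(1-q)(2-a)} .
\]
This is \eqref{extinction}, and circles attain it by Section~\ref{sec:circle}.

Finally, let $\tilde X$ be any positive-length solution starting at $X_0$, and set $\sigma(t):=\lambda^{-2}\int_0^t\len(\tilde X)^{a-2}$. Then $\tilde X\circ\sigma^{-1}$ solves \eqref{model}, so it is a restriction of $Y$. It follows that $\sigma^{-1}$ has derivative $\lambda^2\len(Y)^{2-a}$. Thus $\sigma^{-1}$ is a restriction of $\theta$, and $\tilde X$ is a restriction of $X$.
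\end{proof}

\begin{remark}
The dimension played no role, so Theorem~\ref{main1} holds for closed curves in any $\R^d$, $d\ge2$.
\end{remark}

\section{Preservation of convexity}\label{sec:convex}

The solution $X$ differs from the solution $Z$ of \eqref{Zeq} by the factor $e^{-\tau}$ and a $C^1$ change of time. It therefore suffices to prove Theorem~\ref{main2} for $Z$. We do so by treating $Z_u$, for each fixed $u$, as the solution of an ODE in the plane.

For non-constant $\gamma$, in the notation of Lemma~\ref{shortening}, we have $(A\gamma)'=|\gamma'|V_\gamma$ with
\[
V_\gamma(u):=\frac1{\len(\gamma)}\int_0^1K\big(\rho(u)-\rho(v)\big)\gamma'(v)\,dv=\frac1{\len(\gamma)}\sum_n\kappa_nc_ne_n(u).
\]
Suppose that $\gamma$ is a $C^1$ immersion. Then the $b_n$ are the Fourier coefficients of the $C^1$ map $\gamma\circ\rho^{-1}$, so $\sum b_ne_n$ converges absolutely and uniformly to $\gamma$. Since $(2\pi in)^2\kappa_n=\lambda^{-2}(\kappa_n-1)$, we may differentiate term by term to find
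\begin{equation}\label{Vprime}
V_\gamma'=\frac{|\gamma'|}{\lambda^2\len(\gamma)^2}\,(A\gamma-\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{Regularity.} The function $V(u,\tau):=V_{Z(\tau)}(u)$ is continuous, because $Z_u$ varies continuously in $L^1$ and $\len(Z)>0$. For each $u$, let $p(u,\cdot)$ solve
\begin{equation}\label{peq}
\dot p=|p|\,V(u,\tau),\qquad p(u,0)=X_0'(u).
\end{equation}
The right-hand side is Lipschitz in $p$, uniformly for bounded $\tau$. So $p$ exists for all $\tau\ge0$ and is jointly continuous, and by uniqueness it never vanishes. Both $p$ and $Z_u$ solve \eqref{peq} as an equation in $L^1$, so they agree by Gr\"onwall's inequality. Thus each $Z(\tau)$ is a $C^1$ immersion, and \eqref{Vprime} shows that $V_u$ exists and is jointly continuous.

If the right-hand side of an ODE and its first derivatives in the unknown and a parameter are continuous, then the solution is $C^1$ in the initial value and the parameter, and its derivatives solve the linearised equation \cite[Chapter V, Theorem 3.1]{Har}. Applied to \eqref{peq} on $\{p\ne0\}$, this shows that $p_u$ and $\partial_\tau p_u=\partial_u\dot p$ are jointly continuous. Hence $Z\in C^1([0,\infty),C^2(\Sc,\R^2))$.

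\emph{Convexity.} By \eqref{defA}, $A$ commutes with reflections of the plane and with orientation-preserving $C^2$ diffeomorphisms of $\Sc$. By uniqueness, so does the flow. We may therefore assume that $X_0$ runs anticlockwise around the convex body at constant speed, say $m$ times. Then $X_0$ has period $1/m$, and hence so does every $Z(\tau)$.

Write $p/|p|=T=(\cos\vartheta,\sin\vartheta)$ and $N=(-\sin\vartheta,\cos\vartheta)$, and let $\omega:=\vartheta_u$, which is $|p|$ times the curvature. Initially $\omega\ge0$ and $\int_0^{1/m}\omega\,du=2\pi$. This integral is a multiple of $2\pi$ and is continuous in $\tau$, so it is constant. By \eqref{peq}, $\dot\vartheta=\ip{V,N}$, and so
\begin{equation}\label{omega}
\dot\omega=-\ip{V,T}\,\omega+h,\qquad h:=\ip{V_u,N}.
\end{equation}

We claim that $h(\cdot,\tau)>0$ whenever $\omega(\cdot,\tau)\ge0$. Fix $u$ and consider the height above the tangent line, $g(v):=\ip{Z(v,\tau)-Z(u,\tau),N(u,\tau)}$. It vanishes at both ends of $[u,u+1/m]$. On this interval its derivative $|p(v,\tau)|\sin\big(\int_u^v\omega\big)$ is first non-negative, then non-positive, and not identically zero. So $g\ge0$ and $g\not\equiv0$. By \eqref{Vprime} and \eqref{markov}, $h(u,\tau)$ is a positive multiple of $\int_0^1P_Z(u,v)g(v)\,dv$. As $P_Z>0$, the claim follows.

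In particular $h>0$ initially. If there were a first time $\tau_*$ at which $h$ had a zero, then the linear equation \eqref{omega} would give $\omega(\cdot,\tau_*)\ge0$, contradicting the claim. Hence $h>0$ at all times, and \eqref{omega} gives $\omega>0$ for $\tau>0$. At such times $g>0$ on $(u,u+1/m)$ for every $u$. One period of $Z(\tau)$ is thus a simple closed curve which lies on one side of each tangent line and meets it only once. It therefore bounds a strictly convex body.
\end{proof}

\begin{remark}
The smooth cardioid $\gamma(u)=(1-\cos2\pi u)(\cos2\pi u,\sin2\pi u)$ shows that the immersion hypothesis is needed. Integration by parts gives $\len(\gamma)V_\gamma(0)=-\int_0^1K'(\rho)\gamma\,d\rho$. Since $\rho(\frac12)=\frac12$, both $-K'(\rho(v))$ and the second component of $\gamma(v)$ have the sign of $\frac12-v$ on $(0,1)$. So $V_\gamma(0)\ne0$, and $(A\gamma)'=4\pi|\sin\pi u|\,V_\gamma$ is not differentiable at $u=0$. The solution starting at $\gamma$ therefore has $\partial_tX(0)\notin C^2$.
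\end{remark}

\end{document}
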